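# Quantizing the Riemann–Hilbert correspondence for the $q$-Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete algebra of first integrals for every quantum discrete Painlevé equation of multiplicative type, when the quantum parameter $q$ has modulus one and the step $p$ does not. The entire observables of Gaussian decay form a noncommutative affine del Pezzo surface: a filtered deformation of a twisted homogeneous coordinate ring of the elliptic curve $\mathbf C^\times/p^{\mathbf Z}$. Its analytic completion is the algebra of all entire observables, and the Bäcklund transformations preserve the filtration. No genericity is assumed. For Hasegawa's quantum discrete Painlevé VI equation this gives four first integrals subject to eight quadratic relations.

## 1. Introduction

Let $0<|p|<1$ and $|q|=1$, and let $Z,Y$ satisfy $ZY=qYZ$. After rescaling the variables and renaming the constants, Hasegawa's quantum discrete Painlevé VI equation [H, Theorem 6] is the map $(T,Z,Y)\mapsto(pT,\bar Z,\bar Y)$ given by

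$$
\bar ZZ=q^{-1}\frac{(Y+Ta_1)(Y+Ta_1^{-1})}{(Y+a_0)(Y+a_0^{-1})},\qquad
\bar YY=q^{-1}\frac{(\bar Z+p^{1/2}Ta_4)(\bar Z+p^{1/2}Ta_4^{-1})}{(\bar Z+a_5)(\bar Z+a_5^{-1})}.\tag{1}
$$

For $q=1$ this is the equation of Jimbo and Sakai [JS], which is integrated by a Riemann–Hilbert correspondence.

**Theorem** (Joshi–Roffelsen [JR]; see also [ORS]). *For $q=1$ and generic parameters, monodromy identifies the solutions of (1) with the points of an affine Segre surface, an intersection of two quadrics in $\mathbf C^4$.*

The four coordinates are transcendental first integrals. Roffelsen and Stokes [RS] conjectured that Sakai's multiplicative type $A_{d-1}^{(1)}$ [S] corresponds in general to a del Pezzo surface of degree $d$ with an elliptic curve removed. Bousseau, Bridgeland and Giovenzana [BBG] obtained these surfaces as spaces of monodromy data for generic parameters, and Mizuno [M2] obtained them as mirrors of Sakai's surfaces.

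These results are all commutative. On the quantum side, Weyl group actions, tau functions and wave functions have been studied in [H], [BGM], [MY] and [AH]. The monodromy manifolds of the differential Painlevé equations are quantized in [CMR], and the quantization of the Painlevé Segre surfaces is raised as a problem in [JMR]. To our knowledge, no complete system of first integrals has been given for a quantum $q$-Painlevé equation.

In Section 2 we attach to each equation an algebra $\mathcal O$ of entire observables. These are the everywhere convergent Laurent series on the quantum torus that stay regular through the movable singularities. Let $\mathcal A\subset\mathcal O$ consist of the series whose coefficients have Gaussian decay.

**Theorem 1.** *The following hold for all ten multiplicative types, all parameters with $0<|p|<1$, and all $|q|=1$.*

(i) *The rate of decay defines a filtration $\mathbf C=\mathcal A_0\subset\mathcal A_1\subset\cdots$ of the algebra $\mathcal A$, with $\dim\mathcal A_K=1+dK(K+1)/2$. The associated graded algebra is the twisted homogeneous coordinate ring of $E=\mathbf C^\times/p^{\mathbf Z}$, for a line bundle of degree $d$ and the translation $x\mapsto q^{-1}x$.*

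(ii) *$\mathcal O$ is the Arens–Michael envelope of $\mathcal A$. That is, $\mathcal A$ is dense in $\mathcal O$, and every homomorphism from $\mathcal A$ to a Banach algebra extends continuously to $\mathcal O$.*

(iii) *Every Bäcklund transformation, in particular the time evolution, is an isomorphism between the algebras $\mathcal O$ for the old and new parameters, and it preserves each $\mathcal A_K$.*

Following [EG] and [R], we call a filtered algebra as in (i) a noncommutative affine del Pezzo surface of degree $d$, degenerate members being allowed. The Arens–Michael envelope is the noncommutative form of the passage from polynomial to entire functions [P]. Thus (ii) identifies the quantum Painlevé surface analytically with a noncommutative del Pezzo surface. By (iii), the dynamics is linear on finite-dimensional spaces with dense union. For (1) we obtain four series with

$$
I_j(s+1;\bar Z,\bar Y)=I_{j+2}(s;Z,Y)\qquad(j\in\mathbf Z/4,\ T=p^s)
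$$

which generate $\mathcal A$ (Section 6, Theorem 5).

Part (i) is proved in Sections 3 and 4, part (ii) in Section 5, and part (iii) in Section 6. No linear problem is used. The Gaussian weights in Section 3 are suggested by index theorems for $q$-difference operators [B], and the motion around the polygon by the broken lines of [GHK]. Section 5 is modelled on Hefer's lemma and Weil's integral formula in several complex variables.

## 2. Quantizing the space of initial conditions

Fix $q^{1/2}$, put $\langle m,n\rangle=m_1n_2-m_2n_1$, and let

$$
X^mX^n=q^{\langle m,n\rangle/2}X^{m+n}\qquad(m,n\in\mathbf Z^2).
$$

For a series $f=\sum f(m)X^m$ and a real linear form $\omega$, put $\|f\|_\omega=\sum|f(m)|e^{\omega(m)}$. For a compact polygon $\Omega$ of linear forms, define $\|f\|_\Omega$ with $\max_\Omega\omega(m)$ in the exponent. This is at most the sum of the norms at the vertices of $\Omega$.

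Since $|q|=1$, these norms are submultiplicative. They define Banach algebras $\mathcal T_\omega$ and $\mathcal T_\Omega$, and a Fréchet algebra $\mathcal T=\bigcap_\omega\mathcal T_\omega$. We write $\operatorname{ct}f=f(0)$. A *monomial map* is an automorphism $X^m\mapsto\chi(m)X^{Sm}$, where $S\in SL_2(\mathbf Z)$ and $\chi$ is a character.

We say that $f$ has *Gaussian decay* if $|f(m)|\le Ce^{-\delta|m|^2}$. Equivalently, $\log\|f\|_\omega\le C(1+|\omega|^2)$, so such series form an algebra. Throughout, $C$ and $\delta$ denote positive constants that may change from line to line.

Let $e\in\mathbf Z^2$ be primitive, and call $\langle m,e\rangle$ the height of $m$. The *slice* of $f$ at height $h$ is $\sum_lf(m+le)z^l$, where $m$ has height $h$. It is holomorphic on $\mathbf C^\times$ and is defined up to a power of $z$. For a polynomial $g$ with $g(0)=1$, put

$$
g^{[h]}(z)=\prod_{l=1}^h g(q^{l-(h+1)/2}z).
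$$

Let $\mathcal T(e,g)$ consist of the $f\in\mathcal T$ whose slice at each height $h>0$ is divisible by $g^{[h]}$. For polynomials these are the conditions of Moriyama and Yamada [MY]. Define $\mu=\mu_{e,g}$ on $\mathcal T(e,g)$ by dividing the slice at height $h\ge0$ by $g^{[h]}$ and multiplying the slice at height $-h$ by $g^{[h]}$.

**Lemma 1.** *$\mathcal T(e,g)$ is a closed subalgebra. The map $\mu:\mathcal T(e,g)\to\mathcal T$ is a continuous injective homomorphism which preserves constant terms and Gaussian decay.*

To see this, put $z=X^e$, let $U=X^m$ have height one, and put $\tilde U=Ug(q^{-1/2}z)$. The part of $f$ with slice $\varphi$ at height $h$ is $U^h\varphi(q^{-h/2}z)$, and $\tilde U^h=U^hg^{[h]}(q^{-h/2}z)$. Hence $\mathcal T(e,g)$ is the closure of the algebra generated by $z^{\pm1}$, $U^{-1}$ and $\tilde U$. On that algebra $\mu$ is the restriction of the skew field automorphism

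$$
z\mapsto z,\qquad U\mapsto Ug(q^{-1/2}z)^{-1}.
$$

For large $R$ we have $|g^{[h]}|^{\pm1}\le R^{Ch}$ on the circles $|z|=R^{\pm1}$. Cauchy's inequality then bounds the norms of $\mu f$ for $|\omega|\le L$ by those of $f$ for $|\omega|\le CL$, when $L$ is large. The assertions follow. $\square$

We can also apply $\mu$ to single monomials. If $\|X^e\|_\omega\le\eta$ with $\eta$ small, expansion in powers of $X^e$ gives

$$
\mu(X^m)=X^m(1+\epsilon_m),\qquad\|\epsilon_m\|_\omega\le e^{C\eta|h|}-1,\qquad h=\langle m,e\rangle.\tag{2}
$$

If instead $\|X^{-e}\|_\omega\le\eta$, expansion in $X^{-e}$ gives the same estimate with leading monomial $\pi^{-h}X^{m-h(\deg g)e}$, where $\pi$ is the leading coefficient of $g$.

Now let $\Delta$ be a *$T$-polygon*. This is a convex lattice polygon with $0$ in its interior and primitive vertices $P_1,\dots,P_r$, in counterclockwise order, such that

$$
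P_{i+1}-P_i=n_ih_ie_i,\qquad h_i=\langle P_i,e_i\rangle,
$$

with $e_i$ primitive and $n_i$ a positive integer. Indices are extended periodically. Choose any $c_{ij}\in\mathbf C^\times$ for $1\le j\le n_i$, and put

$$
g_i(z)=\prod_j(1+c_{ij}z),\qquad\pi_i=\prod_jc_{ij},\qquad p=\prod_{i=1}^r\pi_i^{h_i},\qquad\mathcal O=\bigcap_i\mathcal T(e_i,g_i).
$$

Put also

$$
d_i=\frac{\langle e_{i-1},e_i\rangle}{h_{i-1}h_i}>0,\qquad d=d_1+\dots+d_r.
$$

The number $d$ is twice the area of the dual polygon.

There are ten mutation classes of $T$-polygons [KNP]. They correspond to Sakai's ten multiplicative types, the surface type being $A^{(1)}_{d-1}$ [M1]. For $q=1$, the algebra $\mathcal O$ consists of the holomorphic functions on the space of initial conditions.

Assume $|p|<1$ and put $\tau=-d^{-1}\log|p|$. Let $H_i(m)=\langle m,e_i\rangle/h_i$ and $H=\max_iH_i$, so that $\Delta=\{H\le1\}$. The filtration in Theorem 1 is given by $\mathcal A_0=\mathbf C$ and

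$$
\mathcal A_K=\Big\{f\in\mathcal O:\ \log|f(m)|\le-(1-o(1))\frac{\tau H(m)^2}{2K}\ \text{ as }m\to\infty\Big\}.
$$

The *degree* of $f\in\mathcal A$ is the least $K$ with $f\in\mathcal A_K$.

**Remark.** A reflection of the lattice replaces $(p,q)$ by $(p^{-1},q^{-1})$. So the case $|p|>1$ is also covered.

## 3. Observables of finite degree

We first introduce coordinates adapted to the corners of $\Delta$. Put

$$
k_i(m)=\langle P_i,m\rangle,\qquad S_im=m+n_i\langle m,e_i\rangle e_i.
$$

Then $S_iP_i=P_{i+1}$, $k_{i+1}S_i=k_i$, $H_iS_i=H_i$ and $H_i-H_{i-1}=d_ik_i$. Choose $\iota_i\in SL_2(\mathbf Z)$, for $i\in\mathbf Z$, with $\iota_1(1,0)=P_1$ and $\iota_{i+1}=S_i\iota_i$. For $n=(N,k)$ we have

$$
k_i(\iota_in)=k,\qquad H_{i-1}(\iota_in)=N+b_{i-1}k,\qquad H_i(\iota_in)=N+b_ik,
$$

where $b_i-b_{i-1}=d_i$. It follows that $\iota_{i+r}(N,k)=\iota_i(N+dk,k)$. In particular $d$ is an integer.

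Choose characters $\chi_i$ of $\mathbf Z^2$ with $\chi_{i+1}(n)=\chi_i(n)\pi_i^{\langle\iota_in,e_i\rangle}$. The character $\chi_{i+r}(N,k)/\chi_i(N+dk,k)$ is independent of $i$ and takes the value $p$ at $(1,0)$. Multiplying all $\chi_i$ by a suitable $\zeta^N$, we arrange that

$$
\chi_{i+r}(N,k)=p^{N+dk/2}\chi_i(N+dk,k).\tag{3}
$$

Accordingly, let $\gamma$ be the monomial map

$$
\gamma X^{(N,k)}=p^{N+dk/2}X^{(N+dk,k)}.
$$

Let $\mathcal B_k$ be the space of $\gamma$-invariant series $\theta=\sum_N\theta_NX^{(N,k)}$ in $\mathcal T$. For $k>0$, invariance means that $p^{-N^2/2dk}\theta_N$ has period $dk$, so $\dim\mathcal B_k=dk$. Also $\mathcal B_0=\mathbf C$, and $\mathcal B_k=0$ for $k<0$. Put $\mathcal B=\bigoplus\mathcal B_k$.

Next we define weights. Put

$$
\omega_t(N,k)=-\tau(tN+t^2k/2),\qquad\text{so that}\qquad\|\gamma f\|_{\omega_t}=\|f\|_{\omega_{t+d}}.
$$

Let $J_i=(b_i-\varepsilon,b_i)$, with $\varepsilon$ small, and choose $t_i\in J_i$ with $t_{i+r}=t_i+d$. Define linear forms by

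$$
\xi_i(\iota_in)=N+t_ik,\qquad\lambda_i(\iota_in)=\omega_{t_i}(n)-\log|\chi_i(n)|.
$$

They are periodic in $i$, by (3). The form $\xi_i$ lies inside the edge $[H_{i-1},H_i]$ of the dual polygon, close to $H_i$. Hence

$$
\xi_i(e_i)<0<\xi_{i+1}(e_i),\qquad\xi_i(P_i)=1>\xi_j(P_i)\ \ (j\not\equiv i),\qquad\max_j\xi_j(m)\ge\delta|m|.
$$

On the edge $[P_i,P_{i+1}]$ this maximum is attained only for $j\equiv i$ or $i+1$.

For an integer $K\ge1$ and a real number $u$, put

$$
w_i(m)=\exp\Big(-\frac{\tau\max(\xi_i(m),0)^2}{2K}-u\xi_i(m)-\lambda_i(m)\Big),\qquad w=\min_iw_i.
$$

Let $W(K,u)$ be the Banach space of series with norm $\sup|f(m)|/w(m)$. These spaces grow as $u$ decreases, and $W(K,u)\subset W(K',u')$ whenever $K<K'$. Their union consists of all series of Gaussian decay.

For $m=\iota_i(N,k)$, with $k$ bounded and $N$ large, and $h=\langle m,e_i\rangle$, the definitions give

$$
\log\frac{|\pi_i|^hw_i(m)}{w_{i+1}(S_im)}=\int_{t_i}^{t_{i+1}}\Big(\tau(N+tk)\Big(\frac kK-1\Big)+uk\Big)dt.\tag{4}
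$$

**Lemma 2.** *Let $u\ne0$. Put $\kappa=K+\frac12$ if $u<0$, and $\kappa=K-\frac12$ if $u>0$. Then*

$$
\dim\big(\mathcal O\cap W(K,u)\big)=1+\sum_{1\le k<\kappa}dk.
$$

The proof rewrites all but finitely many divisibility conditions as a contracting fixed point equation.

*One slice.* Fix $i$ and a large height $h$. Write $g=g_i^{[h]}$, which has degree $\ell=n_ih$. Exactly $\ell$ consecutive points of this height satisfy

$$
k_i(m)>\kappa>k_{i+1}(m).
$$

Call them $m_0,\dots,m_{\ell-1}$, the *window* of the slice, and put $m_l=m_0+le_i$ for all $l$. Thus $S_im_l=m_{l+\ell}$.

Split the slice into its parts $\varphi_-$, $\varphi_0$ and $\varphi_+$ of degrees $l<0$, $0\le l<\ell$ and $l\ge\ell$. Let $Q_-$ be the part of negative degree of $\varphi_-/g$, expanded for small $z$. Let $Q_+$ be the part of nonnegative degree of $\varphi_+/g$, expanded for large $z$. Both converge on $\mathbf C^\times$. The slice differs from $g(Q_-+Q_+)$ by a polynomial of degree less than $\ell$. So divisibility is equivalent to the vanishing of this polynomial, that is, to equations

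$$
f(m_j)=\sum_{l<0\text{ or }l\ge\ell}\Gamma_{jl}f(m_l)\qquad(0\le j<\ell).\tag{5}
$$

Write $g=\sum G_\nu z^\nu$ and $1/g=\sum G_\nu^*z^\nu$. For $l<0$ we have $\Gamma_{jl}=\sum_{l\le v<0}G_{j-v}G^*_{v-l}$. The roots of $g$ stay in a fixed annulus, so $|G_\nu|$, $|G_\nu^*|$ and $|\pi_i^{-h}G_{\ell-\nu}|$ are at most $(Ch)^\nu$. Consequently, for $l<0$,

$$
|\Gamma_{jl}|\le(Ch)^{j-l},\qquad|\Gamma_{jl}|\le|\pi_i|^h(Ch)^{(\ell-1-j)+(-1-l)},\qquad\Gamma_{\ell-1,-1}=\pi_i^h.\tag{6}
$$

Replacing $z$ by $z^{-1}$ gives the mirror estimates for $l\ge\ell$, and $\Gamma_{0,\ell}=\pi_i^{-h}$. We call $\Gamma_{\ell-1,-1}$ and $\Gamma_{0,\ell}$ the *main entries*.

*Contraction.* The window is within a bounded distance of the $i$-th edge of $(h/h_i)\Delta$. Therefore $w(m_j)$ equals $w_i(m_j)$ or $w_{i+1}(m_j)$, and the corresponding form $\xi$ is at least $\delta h$ at $m_j$. Where $\xi_i\ge\delta h$, each step to the left multiplies $w_i$ by at most $e^{-\delta h}$. Where $\xi_{i+1}\ge\delta h$, each step to the right does the same to $w_{i+1}$.

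Consider the weighted entries $|\Gamma_{jl}|w(m_l)/w(m_j)$ for $l<0$, and use $w(m_l)\le w_i(m_l)$. If $w(m_j)=w_i(m_j)$, the first estimate in (6) bounds them by $(Che^{-\delta h})^{j-l}$. If $w(m_j)=w_{i+1}(m_j)$, the second bounds them by

$$
\frac{|\pi_i|^hw_i(m_{-1})}{w_{i+1}(S_im_{-1})}\,(Che^{-\delta h})^{(\ell-1-j)+(-1-l)}.
$$

Since $k_i(m_{-1})<\kappa$, formula (4) bounds the prefactor by a constant less than $1$. The prefactor is $O(e^{-\delta h})$ unless $k_i(m_{-1})=K$.

For $l\ge\ell$ the two cases are interchanged. The prefactor is now the reciprocal of the ratio in (4) at $m_0$. It obeys the same bounds, because $k_i(m_0)>\kappa$.

Thus each row has at most one main entry, whose weighted size is bounded by a constant less than $1$. Its other weighted entries have sum $O(e^{-\delta h})$.

*Counting.* Fix a large $H_0$ and use the windows with $h>h_iH_0$. They are disjoint, and their union has a finite complement $F$. For $\kappa=\frac12$ they are the half-open edges of dilates of $\Delta$, so $F=H_0\Delta\cap\mathbf Z^2$. Raising $\kappa$ past an integer $k\ge1$ adds to $F$ the points $\iota_i(N,k)$ with

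$$
N+b_{i-1}k\le H_0<N+b_ik\qquad(1\le i\le r).
$$

There are $dk$ of these.

Equations (5) say that $f=\Gamma f$ outside $F$, where $\|\Gamma\|<1$. Their solutions in $W(K,u)$ therefore form a space of dimension $|F|$. This space contains all Laurent polynomials supported in $H_0\Delta$. The slices with $h\le h_iH_0$ impose $|H_0\Delta\cap\mathbf Z^2|-1$ further linear conditions. It remains to show that these are independent on those polynomials, or equivalently that only constants satisfy them.

Let $f\in\mathcal O$ be a nonconstant Laurent polynomial, and let $a>0$ be minimal such that $a\Delta$ contains its support. Some edge of $a\Delta$, say the $i$-th, carries a nonzero slice. This slice is divisible by a polynomial whose degree is the lattice length of the edge. Hence both endpoints lie in the support, $a$ is an integer, and

$$
f(aP_{i+1})=\pi_i^{ah_i}f(aP_i).
$$

The same then holds on the next edge. Going around $\Delta$ gives $p^a=1$, which is false. $\square$

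For $\theta\in\mathcal B_K$, let $[\theta]$ be the series with coefficient $\chi_i(N,K)\theta_N$ at $\iota_i(N,K)$, for $1\le i\le r$ and all $N$ beyond a fixed large bound. Its other coefficients are zero. By (3), the same formula holds for every $i\in\mathbf Z$ and large $N$. We have $[\theta]\in W(K,0)$, while $[\theta]\notin W(K,u)$ if $u>0$ and $\theta\ne0$.

**Lemma 3.** *For $f\in\mathcal A_K$ there is a unique $\sigma_K(f)\in\mathcal B_K$ such that $f-[\sigma_K(f)]\in W(K,u)$ for some $u>0$. It is independent of the $t_i$, and the sequence*

$$
0\to\mathcal A_{K-1}\to\mathcal A_K\xrightarrow{\sigma_K}\mathcal B_K\to0
$$

*is exact.*

Put $\mathcal V_K=\mathcal O\cap W(K,-1)$ and $\mathcal V_0=\mathbf C$. By Lemma 2, $\mathcal O\cap W(K,u)=\mathcal V_{K-1}$ for all $u>0$.

Take the operator $\Gamma$ for $\kappa=K-\frac12$, and estimate it with $u=0$. Its weighted row sums are $O(e^{-\delta h})$, apart from the main entries $\Gamma_{0,\ell}$ with $k_i(m_0)=K$. For large $h$ these entries reproduce $[\theta]$ exactly, by the definition of $\chi_i$. Hence $\Gamma[\theta]-[\theta]\in W(K,u)$ for some small $u>0$.

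For this $u$ and large $H_0$, solve

$$
f'=\Gamma f'+\Gamma[\theta]-[\theta]\ \text{ outside }F,\qquad f'=0\ \text{ on }F,
$$

by the Neumann series. Then $[\theta]+f'$ satisfies (5). Adding a Laurent polynomial makes it satisfy the remaining conditions. The elements so obtained span $dK$ dimensions modulo $\mathcal V_{K-1}$. By Lemma 2, this proves the assertions about $\sigma_K$ with $\mathcal V_K$ in place of $\mathcal A_K$, for the chosen $t_i$.

The series $\theta=\sigma_K(f)$ is determined by

$$
\chi_i(N,K)^{-1}f(\iota_i(N,K))=\theta_N+o(e^{-\tau N^2/2K})\qquad(N\to+\infty).\tag{7}
$$

Every nonconstant $f\in\mathcal A$ lies in some $\mathcal V_{K'}\setminus\mathcal V_{K'-1}$. Applying (7) to $K'$ gives the following test, for any one vertex $P_i$.

$(*)$ An element $f\in\mathcal A$ lies in $\mathcal V_K$ if and only if the bound defining $\mathcal A_K$ holds along every lattice half-line of direction $P_i$.

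Hence $\mathcal A_K\subset\mathcal V_K$, and neither $\mathcal V_K$ nor $\sigma_K$ depends on the $t_i$. Letting $t_i\to b_i$, so that $\xi_i\to H_i$, gives $\mathcal V_K\subset\mathcal A_K$. $\square$

## 4. The elliptic curve at infinity

We call $\sigma_K(f)$ the *symbol* of $f$, and let $\sigma_0$ be the identity of $\mathbf C$. To multiply symbols, we express them as limits of homomorphisms. For an integer $\nu>0$, put $\Lambda=e^{\tau(\nu d)^2/2}$ and define the monomial map

$$
R_{i,\nu}f=\sum_{n=(N,k)}\chi_{i+\nu r}(n)^{-1}f(\iota_{i+\nu r}n)\Lambda^kX^n.
$$

By (3), $R_{i,\nu}=\gamma R_{i+r,\nu}$. For any real $L$, substitution gives

$$
\|R_{i,\nu}f\|_\omega=\|f\|_{\lambda_i+\tau L\xi_i},\qquad\omega=\omega_{t_i}+\tau(L-\nu d)\big(N+(t_i+\nu d)k\big).\tag{8}
$$

**Lemma 4.** *Let $\Omega$ be a compact polygon in the strip $\{\omega:-\omega(1,0)/\tau\in J_i\}$. For $f\in\mathcal A_K$,*

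$$
\Lambda^{-K}R_{i,\nu}f\longrightarrow\sigma_K(f)\quad\text{in }\mathcal T_\Omega\qquad(\nu\to\infty).
$$

Assume $K\ge1$ and put $\theta=\sigma_K(f)$. The map $\Lambda^{-K}R_{i,\nu}$ sends the terms of $[\theta]$ on the $i$-th half-line to the terms of $\theta$ with $N\ge\text{const}-\nu dK$. These tend to $\theta$.

Let $f'$ be the rest of $f$. It has Gaussian decay. It also satisfies $|f'|\le Cw_i$ for some $u>0$, by Lemma 3 and because $\xi_i(P_j)<1$ for $j\not\equiv i$. In $\|f'\|_{\lambda_i+\tau L\xi_i}$, the terms with $|m|\ge CL$ contribute $O(1)$. Each of the remaining $O(L^2)$ terms is at most

$$
C\max_{\xi\ge0}e^{(\tau L-u)\xi-\tau\xi^2/2K}\le Ce^{\tau KL^2/2-KuL}.
$$

The norm is therefore $o(e^{\tau KL^2/2})$.

Take $L=\nu d+v/(\tau\nu d)$, with $v$ fixed. Then $e^{\tau L^2/2}=O(\Lambda)$, and the form $\omega$ in (8) tends to $\omega_{t_i}+vk$. Choose two values of $t_i\in J_i$ and two values of $v$ so that the four limiting forms have $\Omega$ in the interior of their convex hull. This gives $\|R_{i,\nu}f'\|_\Omega=o(\Lambda^K)$. $\square$

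**Theorem 2.** *We have $\mathcal A_K\mathcal A_{K'}\subset\mathcal A_{K+K'}$, and the symbol is an algebra isomorphism $\operatorname{gr}\mathcal A\simeq\mathcal B$.*

Indeed, let $f\in\mathcal A_K$ and $g\in\mathcal A_{K'}$. Then $fg\in\mathcal A$, and

$$
\Lambda^{-K-K'}R_{i,\nu}(fg)\longrightarrow\sigma_K(f)\sigma_{K'}(g).
$$

By Lemma 4 applied to $fg$, its degree is at most $K+K'$ and this limit is $\sigma_{K+K'}(fg)$. $\square$

Put $x=X^{(1,0)}$ and $y=X^{(0,1)}$, so that $\gamma x=px$ and $y\,s(x)=s(q^{-1}x)y$. The elements of $\mathcal B_k$ are the products $s(x)y^k$, where $s$ is a theta function with a fixed multiplier proportional to $x^{-dk}$. Thus $\mathcal B_k=H^0(E,\mathcal L_k)y^k$ with $\deg\mathcal L_k=dk$, and $\mathcal B$ is the twisted homogeneous coordinate ring of [AV]. This proves Theorem 1(i).

**Remark.** On an elliptic curve, multiplication of sections of two line bundles of degree at least $3$ is surjective. Denote its kernel by $\operatorname{Rel}(\mathcal L,\mathcal M)$. If three bundles have degree at least $4$, then

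$$
\operatorname{Rel}(\mathcal L,\mathcal M)\otimes H^0(\mathcal N)\to\operatorname{Rel}(\mathcal L\otimes\mathcal N,\mathcal M)
$$

is surjective [Mu]. Hence $\mathcal B$ is generated in degree one for $d\ge3$, and has defining relations of degree two for $d\ge4$. Generators and relations lift to $\mathcal A$.

## 5. Quantizing the Riemann–Hilbert correspondence

**Theorem 3.** *$\mathcal A$ is dense in $\mathcal O$. Every submultiplicative seminorm on $\mathcal A$ is continuous for the topology of $\mathcal O$.*

This is Theorem 1(ii). We shall expand every observable in elements $A^avB^b$, where $A,B\in\mathcal A$ are fixed and $v$ runs through a finite set. We first obtain an expansion with $a,b\in\mathbf Z$, and then use residues to exclude negative exponents.

*Choice of $A$ and $B$.* In this section we choose two rational points in each $J_i$, periodically, and list them in increasing order as $t_j$. Thus $t_{j+2r}=t_j+d$. Write $\omega_j=\omega_{t_j}$. For a large and sufficiently divisible integer $K$, put

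$$
\mathbf n_j=K\big(-(t_j+t_{j+1})/2,\ 1\big)\in\mathbf Z^2.
$$

Since $\omega_j(\mathbf n_j)=\omega_{j+1}(\mathbf n_j)$, there is a multiple $U_j$ of $X^{\mathbf n_j}$ with norm one at both forms. Choose the phases so that $\gamma U_{j+2r}=U_j$, and put

$$
\bar A=\sum_{j\text{ even}}U_j,\qquad\bar B=\sum_{j\text{ odd}}U_j.
$$

Both lie in $\mathcal B_K$.

Define a parallelogram $\Omega_j$ by

$$
\|X^n\|_{\Omega_j}=e^{\omega_j(n)}4^{|\alpha|+|\beta|},\qquad n=\alpha\mathbf n_{j-1}+\beta\mathbf n_j\quad(\alpha,\beta\in\mathbf R).
$$

It has centre $\omega_j$ and diameter $O(1/K)$, so Lemma 4 applies to it. Form the Banach algebras

$$
\mathcal S=\bigoplus_{j\bmod2r}\mathcal T_{\Omega_j}\ \subset\ \mathcal S'=\bigoplus_{j\bmod2r}\mathcal T_{\omega_j}
$$

with the maximum norms, identifying components by $\gamma$. The algebra $\mathcal B$ lies diagonally in $\mathcal S$. For each $\nu$ we embed $\mathcal O$ in $\mathcal S$ by $f\mapsto(f_j)$, where $f_j=R_{i,\nu}f$ if $t_j\in J_i$. For $f\in\mathcal A$ of degree $k$, put $\hat f=\Lambda^{-k}(f_j)$. By Lemma 4, $\hat f$ tends to the symbol of $f$ in $\mathcal S$.

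Let $A_0\in\mathcal S$ have as its $j$-th component whichever of $U_{j-1},U_j$ has even index. Define $B_0$ with the odd index.

We also need a finite family of auxiliary elements. For each $j$ modulo $2r$, take each lattice point $n=\alpha\mathbf n_{j-1}+\beta\mathbf n_j$ with $1\le\alpha,\beta<2$. Let $M_0\in\mathcal S$ have $j$-th component $e^{-\omega_j(n)}X^n$ and other components zero. Put $\bar M=e^{-\omega_j(n)}\sum_{l\in\mathbf Z}\gamma^lX^n\in\mathcal B$.

For $k>0$ we have

$$
\omega_t(N,k)=\frac{\tau N^2}{2k}-\frac{\tau k}2\Big(t+\frac Nk\Big)^2.
$$

So $U_j$ has norm at most $e^{-\delta K(l-j)^2}$ at $\omega_l$ for $l\ne j,j+1$. The monomial $e^{-\omega_j(n)}X^n$ has the same bound for $l\ne j$. Passing from $\omega_l$ to $\Omega_l$ costs a factor $C^{1+|l-j|}$. The constants do not depend on $K$. Hence, uniformly in the family,

$$
\|\bar A-A_0\|_{\mathcal S},\quad\|\bar B-B_0\|_{\mathcal S},\quad\|\bar M-M_0\|_{\mathcal S}=O(e^{-\delta K}).\tag{9}
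$$

Fix $K$ large, and choose $A,B,M\in\mathcal A$ with these symbols. Then take $\nu$ large. We may assume that $\hat A^{\pm1}$ and $\hat B^{\pm1}$ exist in $\mathcal S$ and have norm at most $3/2$ in $\mathcal S'$.

*A residue pairing.* For $\Phi\in\mathcal S'$, put

$$
\operatorname{Res}\Phi=\sum_{j\bmod2r}(-1)^j\operatorname{ct}\Phi_j.
$$

Write $\bar A=\phi(x)y^K$ and $\bar B=\psi(x)y^K$. The circles $|x|=e^{-\tau t_j}$ cut $E$ into $2r$ annuli, the $j$-th lying between $t_j$ and $t_{j+1}$. By (9), $\phi$ has no zeros on the closed even annuli, and $\psi$ has none on the closed odd annuli. For each $k$, the divisors $D$ of $\phi(x)$ and $D'$ of $\psi(q^{K-k}x)$ are therefore disjoint.

The subspaces $\bar A\mathcal B_{k-K}$ and $\mathcal B_{k-K}\bar B$ of $\mathcal B_k$ consist of the sections vanishing on $D$ and on $D'$, respectively. The exact sequence

$$
0\to\mathcal L_k(-D-D')\to\mathcal L_k(-D)\oplus\mathcal L_k(-D')\to\mathcal L_k\to0
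$$

gives an injection

$$
\mathcal B_k/(\bar A\mathcal B_{k-K}+\mathcal B_{k-K}\bar B)\hookrightarrow H^1(E,\mathcal L_k(-D-D')).\tag{10}
$$

By Serre duality, the target is dual to $\mathcal B_{2K-k}$. The pairing of $s=s(x)y^k$ with $g=g(x)y^{2K-k}$ is the sum of the residues at $D$ of the elliptic differential

$$
\frac{s(x)\,g(q^{K-k}x)}{\phi(x)\,\psi(q^{K-k}x)}\frac{dx}x.
$$

Its coefficient is the conjugate of $g\bar A^{-1}s\bar B^{-1}$ by $y^{k-K}$. Integrating around the odd annuli shows that the pairing is $\pm\operatorname{Res}(g\bar A^{-1}s\bar B^{-1})$.

In particular, the quotient in (10) vanishes for $k>2K$. Choose a finite set $V\subset\mathcal A$ whose symbols $\bar v$ form bases of these quotients. Induction on the degree gives

$$
\mathcal A=\operatorname{span}\{A^avB^b:\ a,b\ge0,\ v\in V\}.\tag{11}
$$

By (10) we can also choose $g_v\in\mathcal A$, of degree $2K-\deg v$, whose symbols satisfy

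$$
\operatorname{Res}(\bar g_v\bar A^{-1}\bar v'\bar B^{-1})=\delta_{vv'}\qquad(\deg v=\deg v').\tag{12}
$$

*Expansion with integer exponents.* Let $z,w$ be central variables. For a Banach space $\mathcal E$, let $\mathcal E\langle z,w\rangle$ consist of the Laurent series with

$$
\Big\|\sum\Phi_{ab}z^aw^b\Big\|=\sum\|\Phi_{ab}\|\,2^{|a|+|b|}<\infty.
$$

Consider the map

$$
\big((c_M),\Phi',\Phi''\big)\longmapsto\sum_Mc_M\hat M+(\hat A-z)\Phi'+\Phi''(\hat B-w)\ \in\ \mathcal S\langle z,w\rangle.\tag{13}
$$

Here $c_M\in\mathbf C\langle z,w\rangle$ and $\Phi',\Phi''\in\mathcal S\langle z,w\rangle$, and the source carries the sum of the norms.

First replace $\hat A,\hat B,\hat M$ by $A_0,B_0,M_0$. Each monomial in one component of $\mathcal S$ is a multiple of a unique $A_0^aM_0B_0^b$, whose norm is comparable to $4^{|a|+|b|}$. This element equals

$$
z^aw^bM_0+(A_0-z)\frac{A_0^a-z^a}{A_0-z}M_0B_0^b+z^aM_0\frac{B_0^b-w^b}{B_0-w}(B_0-w).
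$$

The two quotients are finite geometric sums, of norms $O(4^{|a|})$ and $O(4^{|b|})$. Extending linearly over $\mathbf C\langle z,w\rangle$, we get a right inverse of the modified map, bounded independently of $K$.

By (9) and Lemma 4, the map (13) is an arbitrarily small perturbation of this one, when first $K$ and then $\nu$ are large. So (13) also has a bounded right inverse.

Apply that inverse to $f\in\mathcal O$. In the resulting identity substitute

$$
\sum\Phi_{ab}z^aw^b\longmapsto\sum\hat A^a\Phi_{ab}\hat B^b.
$$

This converges in $\mathcal S'$ and kills the last two terms of (13). Rewrite each $M$ by (11). We obtain, in $\mathcal S'$,

$$
f=\sum_{v\in V}\sum_{a,b\in\mathbf Z}c_{v,ab}\hat A^a\hat v\hat B^b,\qquad\sum|c_{v,ab}|2^{|a|+|b|}\le C_\nu\|f\|_{\mathcal S}.\tag{14}
$$

*Vanishing of residues.* We claim that, for $f,g\in\mathcal O$,

$$
\operatorname{Res}(g\hat A^{-a-1}f\hat B^{-b-1})=0\qquad\text{if }a<0\text{ or }b<0.\tag{15}
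$$

Suppose $b<0$, so that only $\hat A$ may have to be inverted. We show that the terms $j$ and $j+1$ cancel for even $j$.

If $t_j,t_{j+1}$ lie in the same interval $J_i$, then the two components of any element of $\mathcal O$ are the same series. The series $\hat A_j$ is close to $U_j$ at both $\omega_j$ and $\omega_{j+1}$. Its inverse is therefore given by the same geometric series at both forms, and the constant terms agree.

Otherwise $t_j\in J_i$ and $t_{j+1}\in J_{i+1}$. Let $\mu=\mu_{e_i,g_i}$ and put

$$
\Psi=R_{i,\nu}\,\mu\,R_{i,\nu}^{-1},\qquad\Psi'=R_{i,\nu}\,\mu\,R_{i+1,\nu}^{-1}.
$$

We expand $\mu$ in $X^{e_i}$ in the first formula, and in $X^{-e_i}$ in the second. By the recursions for $\iota_i$ and $\chi_i$, both maps send $X^n$ to a series with leading term $X^n$.

Use (8) with $L=\nu d$. Since $\xi_i(e_i)<0<\xi_{i+1}(e_i)$, estimate (2) applies with $\eta=O(e^{-\delta\nu})$ and $|h|\le C\nu|n|$. The relative error is thus at most $\exp(C\nu e^{-\delta\nu}|n|)-1$. It follows that

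$$
\Psi:\mathcal T_{\Omega_j}\to\mathcal T_{\omega_j},\qquad\Psi':\mathcal T_{\Omega_{j+1}}\to\mathcal T_{\omega_{j+1}}
$$

are bounded homomorphisms, which tend to the inclusions in operator norm. They preserve constant terms.

For $f\in\mathcal O$, both $\Psi(f_j)$ and $\Psi'(f_{j+1})$ equal the entire series $R_{i,\nu}\mu f$. The common image of $\hat A$ is again close to $U_j$ at both forms. So the previous argument applies to these images.

If $a<0$, we pair $j$ with $j+1$ for odd $j$ instead. This proves (15).

*Removal of negative exponents.* For $f,g\in\mathcal O$, put

$$
\rho_g(f)=\sum_{a,b\in\mathbf Z}\operatorname{Res}(g\hat A^{-a-1}f\hat B^{-b-1})z^aw^b.
$$

By (15) this is a power series. It converges absolutely on the closed bidisc $|z|,|w|\le\frac12$. Put $c_v=\sum c_{v,ab}z^aw^b$. Inserting (14) gives, on the torus $|z|=|w|=\frac12$,

$$
\rho_{\hat g_v}(f)=\sum_{v'\in V}\rho_{\hat g_v}(\hat v')\,c_{v'}.\tag{16}
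$$

As $\nu\to\infty$, the matrix $(\rho_{\hat g_v}(\hat v'))$ converges uniformly on the bidisc to the matrix formed from the symbols. By homogeneity in $y$, the limiting $(v,v')$ entry contains only monomials $z^aw^b$ with

$$
K(a+b)=\deg v'-\deg v.
$$

By (12), the limiting matrix is unitriangular. For large $\nu$, the matrix in (16) is therefore invertible on the whole closed bidisc. So the $c_v$ are determined by $f$ and extend holomorphically to the bidisc. Hence the expansion (14) is unique, and only $a,b\ge0$ occur in it.

*Conclusion.* The partial sums of (14) belong to $\mathcal A$. By (8), they converge to $f$ in the norms at the forms $\lambda_i+\tau\nu d\,\xi_i$. For large $\nu$, the convex hull of these forms contains any prescribed compact set. Hence $\mathcal A$ is dense in $\mathcal O$.

Finally, let $|\cdot|$ be a submultiplicative seminorm on $\mathcal A$. Take $\nu$ so large that $\Lambda^K\ge|A|,|B|$. For $f\in\mathcal A$, the sum (14) is finite, by (11) and uniqueness. Thus

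$$
|f|\le\sum|c_{v,ab}|\,|v|\le C\|f\|_{\mathcal S}.
$$

The right side is a continuous norm on $\mathcal O$. $\square$

## 6. Integrating the quantum discrete Painlevé equations

The data defining $\mathcal O$ form a list of pairs $(e_i,c_{ij})$. *Mutation* at a pair $(e,c)$ replaces it by $(-e,c^{-1})$, and changes every other pair by

$$
(e',c')\longmapsto(e'+ae,\ c'c^a),\qquad a=\max(\langle e,e'\rangle,0).
$$

We use the following facts about polygon mutation [ACGK], [KNP]. The new list belongs to a $T$-polygon $\Delta'$, in which the other pairs keep their heights $h'$. The dual polygon is unchanged on the half-plane $\xi(e)\le0$, and undergoes a unimodular shear on the other half-plane. In particular $d$ is unchanged.

If $(e,c)$ had height $h$, then $(-e,c^{-1})$ has height $\sum h'a-h$, because the edges of each polygon sum to zero. So $p$ is unchanged too.

The quantum mutation is $\mu=\mu_{e,1+cz}$. By a *Bäcklund transformation* we mean a composition of quantum mutations and monomial maps. These include the affine Weyl group actions and the time evolutions, as in [BGM] and [M1].

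**Theorem 4.** *Let primes denote the objects attached to the mutated data. Then $\mu$ is an isomorphism $\mathcal O\to\mathcal O'$, and $\mu(\mathcal A_K)=\mathcal A'_K$. It preserves constant terms and acts on symbols by a monomial map.*

The first assertion is an analytic version of the invariance of quantum upper bounds in [BZ]. The conditions in the directions $\pm e$ hold for $\mu f$ by construction. Consider another direction $e'$, with polynomial $g'$.

Suppose $\langle e,e'\rangle<0$. Choose $\Omega$ on which $X^e$ is small, while $|X^{e'}|$ ranges over an annulus containing the zeros of $g'$ in its interior. The divisibility conditions for $(e',g')$ define a closed subalgebra of $\mathcal T_\Omega$. By (2), expansion in $X^e$ extends $\mu$ to a continuous homomorphism $\mathcal T\to\mathcal T_\Omega$.

The generators of $\mathcal T(e',g')$ in Lemma 1 have $e'$-height at most one, and $X^e$ has negative $e'$-height. So $\mu$ adds to each generator only terms of height at most zero. Their images therefore lie in this closed subalgebra, and so does $\mu f$.

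If $\langle e,e'\rangle>0$, expand in $X^{-e}$. The same argument applies after the monomial map $X^m\mapsto c^{-\langle m,e\rangle}X^{m-\langle m,e\rangle e}$, which produces the mutated pairs.

Thus $\mu(\mathcal O)\subset\mathcal O'$. Mutation at $(-e,c^{-1})$ is injective, and its composition with $\mu$ is a monomial isomorphism. Hence $\mu$ is onto.

By Lemma 1, $\mu(\mathcal A)=\mathcal A'$. Choose $i$ and $t_i$ with $\xi_i(e)<0$. Then $P_i$ is also a vertex of $\Delta'$. Let $f\in\mathcal A_K$, and use the weight $w_i$ with $u=0$. Far out on a fixed half-line of direction $P_i$, we have $w_i(m-le)\le e^{-\delta|m|l}w_i(m)$. Hence

$$
(\mu f)(m)=f(m)+\sum_{l\ge1}O\big((C|m|)^l\big)f(m-le)=f(m)+O(e^{-\delta|m|})w_i(m).\tag{17}
$$

The test $(*)$ gives $\mu f\in\mathcal A'_K$. By (7), the two symbols differ only through the choices of $\iota_i$ and $\chi_i$, that is, by a monomial map. The same applies to the inverse mutation. $\square$

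This completes the proof of Theorem 1. Note that if $\xi_i(e)>0$, formula (17) holds after the monomial map above.

**Remark.** A point of the quantum space of initial conditions with values in a Banach algebra is a continuous homomorphism from $\mathcal O$ to that algebra. By Theorem 4 such a point evolves for all time, through the singularities of the rational equations. By Theorem 3 these solutions correspond bijectively to the Banach representations of $\mathcal A$. For $d\ge3$, the algebra $\mathcal A$ is generated by the $d$-dimensional space

$$
\mathcal A_1\cap\ker(\operatorname{ct})\simeq\mathcal B_1,
$$

and the evolution of this space is determined by a monomial map on symbols.

**Example.** We carry this out for (1). Let $Z=X^{(1,0)}$ and $Y=X^{(0,1)}$. Take the square with vertices $(1,-1),(1,1),(-1,1),(-1,-1)$, so that $d=4$, and the following data.

| $i$ | $X^{e_i}$ | $c_{i1},c_{i2}$ | $\pi_i$ |
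|---|---|---|---|
| 1 | $Y$ | $q^{1/2}a_0^{\pm1}$ | $q$ |
| 2 | $Z^{-1}$ | $q^{-1/2}a_5^{\pm1}$ | $q^{-1}$ |
| 3 | $Y^{-1}$ | $q^{-1/2}Ta_1^{\pm1}$ | $q^{-1}T^2$ |
| 4 | $Z$ | $q^{1/2}p^{1/2}T^{-1}a_4^{\pm1}$ | $qpT^{-2}$ |

The product of the $\pi_i$ is the step $p$.

Expressing $Z$ through $\bar Z^{-1}$ and $Y$ by the first equation of (1) amounts to the four mutations on edges 1 and 3, followed by a monomial map. Expressing $Y$ through $\bar Z^{-1}$ and $\bar Y^{-1}$ amounts to the four mutations on the other two edges, followed by a monomial map. In the variables $\bar Z,\bar Y$, the resulting data are those of the table with $T$ replaced by $pT$. Thus an observable can be rewritten in $\bar Z,\bar Y$, slice by slice, and Theorem 4 applies.

Fix $\log p$ and write $T=p^s$.

**Theorem 5.** *For each $j\in\mathbf Z/4$ there is a unique $I_j(s;Z,Y)\in\mathcal A_1$ with constant term zero whose coefficient at $X^{(N,N+1)}$ is*

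$$
q^Np^{(N+1-2s)^2/8}\big(\delta_{N\equiv j}+o(1)\big)\qquad(N\to+\infty).
$$

*Under the quantum discrete Painlevé VI equation (1),*

$$
I_j(s+1;\bar Z,\bar Y)=I_{j+2}(s;Z,Y).
$$

*The four series $I_j$ generate $\mathcal A$, with eight defining relations of degree two. Every entire observable is a limit of polynomials in them.*

By Lemma 3, an element of $\mathcal A_1$ with constant term zero is determined by the leading terms $\alpha_N$ of its coefficients at $(N,N+1)$. The maps $S_2,S_3,S_4,S_1$ take this point successively to

$$
(-N-2,N+1),\quad(-N-2,-N-3),\quad(N+4,-N-3),\quad(N+4,N+5).
$$

So the possible sequences $\alpha_N$ are exactly the solutions of

$$
\alpha_{N+4}=\pi_2^{N+1}\pi_3^{N+2}\pi_4^{N+3}\pi_1^{N+4}\alpha_N=q^4p^{N+3}T^{-2}\alpha_N.
$$

The four sequences in the theorem form a basis of these solutions.

At the corner $Z,Y\to\infty$, the leading monomial substitution in (1) is

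$$
Z=q^{-1}\bar Z^{-1},\qquad Y=q^{-1}pT^2\bar Y^{-1}.
$$

By (17), the rewritten observable has leading coefficient $q^{-2N-5}(pT^2)^{N+3}\alpha_{N+2}$ at $(-N-2,-N-3)$. Let $\bar\alpha_N$ be its leading coefficient at $(N,N+1)$. Applying $S_2$ and $S_3$ at time $pT$ shows that the same quantity is $q^{-2N-3}(pT)^{2N+4}\bar\alpha_N$. Hence

$$
\bar\alpha_N=q^{-2}p^{2s-N-1}\alpha_{N+2}.
$$

This carries the sequence of $I_{j+2}(s)$ to that of $I_j(s+1)$. The remaining assertions follow from Theorem 3 and the remark in Section 4, since $\dim(\mathcal B_1\otimes\mathcal B_1)-\dim\mathcal B_2=8$. $\square$

In particular, $I_j+I_{j+2}$ and $e^{\pi\sqrt{-1}\,s}(I_j-I_{j+2})$, for $j=0,1$, are first integrals of (1).

Some questions remain. We have not computed the lower order terms of the relations, so we have not located $\mathcal A$ among the filtered deformations of $\mathcal B$, nor excluded the trivial deformation. We have not compared the $I_j$ at $q=1$ with the monodromy coordinates of [JR]. The argument does not cover $|p|=1$ or the elliptic Painlevé equation. The restriction $|q|=1$ is inherent in Theorem 1(ii), since otherwise the quantum torus has no nonzero submultiplicative seminorm [P].

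## References

[ACGK] M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012), 094.

[AH] H. Awata, K. Hasegawa, H. Kanno, R. Ohkawa, S. Shakirov, J. Shiraishi, Y. Yamada, *Non-stationary difference equation and affine Laumon space: quantization of discrete Painlevé equation*, arXiv:2211.16772.

[AV] M. Artin, M. Van den Bergh, *Twisted homogeneous coordinate rings*, J. Algebra 133 (1990).

[B] J.-P. Bézivin, *Sur les équations fonctionnelles aux q-différences*, Aequationes Math. 43 (1992).

[BBG] P. Bousseau, T. Bridgeland, L. Giovenzana, *Boomerangs, elliptic curves and del Pezzo surfaces*, arXiv:2612.33046.

[BGM] M. Bershtein, P. Gavrylenko, A. Marshakov, *Cluster integrable systems, q-Painlevé equations and their quantization*, JHEP 02 (2018), 077.

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

[CMR] L. Chekhov, M. Mazzocco, V. Rubtsov, *Quantised Painlevé monodromy manifolds, Sklyanin and Calabi–Yau algebras*, arXiv:1905.02772.

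[EG] P. Etingof, V. Ginzburg, *Noncommutative del Pezzo surfaces and Calabi–Yau algebras*, J. Eur. Math. Soc. 12 (2010).

[GHK] M. Gross, P. Hacking, S. Keel, *Mirror symmetry for log Calabi–Yau surfaces I*, Publ. Math. IHÉS 122 (2015).

[H] K. Hasegawa, *Quantizing the Bäcklund transformations of Painlevé equations and the quantum discrete Painlevé VI equation*, arXiv:math/0703036.

[JMR] N. Joshi, M. Mazzocco, P. Roffelsen, *Segre surfaces and geometry of the Painlevé equations*, arXiv:2405.10541.

[JR] N. Joshi, P. Roffelsen, *On the monodromy manifold of q-Painlevé VI and its Riemann–Hilbert problem*, arXiv:2202.10597.

[JS] M. Jimbo, H. Sakai, *A q-analog of the sixth Painlevé equation*, Lett. Math. Phys. 38 (1996).

[KNP] A. Kasprzyk, B. Nill, T. Prince, *Minimality and mutation-equivalence of polygons*, Forum Math. Sigma 5 (2017).

[M1] Y. Mizuno, *q-Painlevé equations on cluster Poisson varieties via toric geometry*, Selecta Math. 30 (2024).

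[M2] Y. Mizuno, *Mirrors of q-Painlevé surfaces and mock modularity*, arXiv:2612.27129.

[Mu] D. Mumford, *Varieties defined by quadratic equations*, in Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969).

[MY] S. Moriyama, Y. Yamada, *Quantum representation of affine Weyl groups and associated quantum curves*, SIGMA 17 (2021), 076.

[ORS] Y. Ohyama, J.-P. Ramis, J. Sauloy, *The space of monodromy data for the Jimbo–Sakai family of q-difference equations*, Ann. Fac. Sci. Toulouse Math. 29 (2020).

[P] A. Yu. Pirkovskii, *Noncommutative analogues of Stein spaces of finite embedding dimension*, arXiv:1204.4936.

[R] E. M. Rains, *Filtered deformations of elliptic algebras*, arXiv:2107.13540.

[RS] P. Roffelsen, A. Stokes, *On monodromy of monodromy surfaces*, arXiv:2608.25594.

[S] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).
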